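\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A counting proof of Parisi ultrametricity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Panchenko's theorem that the Ghirlanda-Guerra identities imply
ultrametricity, for an arbitrary distribution of the overlap. The invariance principle behind the original
proof is replaced by the computation of one expectation, that of the number of replicas in a large sample
which satisfy given constraints and are far from all the other replicas.
\end{abstract}
\vspace{0.5cm}

\section{Introduction and main result.}

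Let $H$ be a separable Hilbert space and let $G$ be a random probability measure on its unit ball.
Given $G$, draw replicas $\sigma^1,\sigma^2,\ldots$ independently from $G$, and write
$R_{l,l'}=\sigma^l\cdot\sigma^{l'}$ for their overlaps and $R^n=(R_{l,l'})_{l,l'\leq n}$.
As usual, $\la\cdot\ra$ averages over the replicas and $\e$ averages over $G$, and we set
$\p(B)=\e\la I(B)\ra$. Permuting the replicas does not change their joint law under $\p$, a fact to which
we will refer as symmetry. The Ghirlanda-Guerra identities \cite{GG} are the equations
\begin{equation}
\e \bigl\la f\psi(R_{1,n+1}) \bigr\ra
= \frac{1}{n}\, \e \la f \ra\, \e \bigl\la \psi(R_{1,2}) \bigr\ra
+ \frac{1}{n}\sum_{l=2}^{n}\e \bigl\la f\psi(R_{1,l}) \bigr\ra,
\label{GG}
\end{equation}
required for all $n\geq 2$ and all bounded measurable functions $f=f(R^n)$ and $\psi:\Reals\to\Reals$.
Our purpose is to give a simple proof of the following theorem of D. Panchenko \cite{PUltra}.

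\begin{theorem}\label{ThUltra}
If $G$ satisfies (\ref{GG}) then
\begin{equation}
\p\bigl(R_{1,2}\geq \min(R_{1,3},R_{2,3})\bigr)=1.
\label{ultra}
\end{equation}
\end{theorem}

Ultrametricity was identified as a feature of the Parisi solution of the Sherrington-Kirkpatrick model by
M. M\'ezard, G. Parisi, N. Sourlas, G. Toulouse and M.A. Virasoro in \cite{M1}. For overlaps with finitely
many values, L.-P. Arguin and M. Aizenman derived it from a form of stochastic stability in \cite{AA},
and derivations from (\ref{GG}) were given by Panchenko in \cite{PGG}, \cite{PGG2} and by
M. Talagrand in \cite{Tal-New}. The proof of the general case in \cite{PUltra} has three parts. First, the
identities are shown to imply that the joint law of the overlaps and of the weights of certain random
partitions is invariant under a family of changes of density (see also \cite{PNew}). Next, a limit of these
changes of density shows that a replica in a possible configuration can be duplicated, with the copy
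not too close to the original. Finally, repeated duplication turns a non-ultrametric triangle into large
groups of points whose barycenters cannot exist in a Hilbert space. The later proofs of the general case
known to us, such as those in \cite{SKbook} and \cite{PIntro}, also go through the invariance principle.

We keep from \cite{PUltra} the plan of copying replicas and comparing barycenters. What is new is the way
the copies are found. Given a level $q$ with $p=\p(R_{1,2}<q)>0$, call a replica isolated in a sample of size
$N$ if its overlaps with the other $N-1$ replicas are all below $q$. By (\ref{GG}), a given replica is
isolated with probability of order $N^{p-1}$, even if we also prescribe its position relative to a few fixed
replicas. There are about $N$ candidates for this position, so the expected number of isolated replicas that
occupy it is unbounded, and these are the desired copies. We carry out this count in Section \ref{Sec2}
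and use it twice in Section \ref{Sec3} to prove Theorem \ref{ThUltra}. No change of density is made, and
no earlier result is needed, not even the fact that $G$ is concentrated on a sphere.

The recursion (\ref{rec}) on which the count rests is that of a P\'olya urn, and it is familiar in this subject.
It appears in the proof that $G$ is concentrated on a sphere (see \cite{PGG} and Chapter 2 in \cite{SKbook}),
where one needs to know that its solution tends to zero. Here we use that it does so more slowly than $1/N$.
Related recursions, for the event that all replicas are isolated at once, occur in \cite{PGG2} and in Talagrand's
proof of the positivity principle reported in \cite{PNew}.

\section{Counting isolated replicas.}\label{Sec2}

Fix $n\geq 2$ and $q\in\Reals$, and let $A$ be a Borel set of $n\times n$ matrices $(a_{l,l'})$, each of which satisfies
\begin{equation}
a_{l,n}<q \ \mbox{ for all } l\leq n-1.
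\label{below}
\end{equation}
For $j\geq n$, let $A_j$ be the event that the overlap matrix of $(\sigma^1,\ldots,\sigma^{n-1},\sigma^j)$
belongs to $A$. The next result says that if one replica can occupy the last position, then any number of
replicas can do so simultaneously while keeping their mutual overlaps below $q$. The case $m=2$
corresponds to Theorem 4 in \cite{PUltra}.

\begin{theorem}\label{ThCopy}
Assume (\ref{GG}) and (\ref{below}). If $\p(A_n)>0$ then, for any $m\geq 1$ and $J=\{n,\ldots,n+m-1\}$,
\begin{equation}
\p\bigl(A_j \mbox{ occurs for all } j\in J, \mbox{ and } R_{j,j'}<q \mbox{ for all } j\neq j' \mbox{ in } J\bigr)>0.
\label{copies}
\end{equation}
\end{theorem}

\noindent\textbf{Proof.}
Let $p=\p(R_{1,2}<q)$. By symmetry and (\ref{below}), $p=\p(R_{1,n}<q)\geq \p(A_n)>0$.
For $n\leq j\leq N$, consider the event
$$
B_{j,N}=A_j\cap\bigl\{R_{j,l}<q \mbox{ for all } l\leq N,\ l\neq j\bigr\}.
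$$
Exchanging $\sigma^j$ and $\sigma^n$ shows that $u_N=\p(B_{j,N})$ does not depend on $j$, and (\ref{below})
gives $u_n=\p(A_n)>0$.

We apply (\ref{GG}) to $N$ replicas, with $f=I(B_{n,N})$ and $\psi(x)=I(x<q)$, and with $\sigma^n$ in the
role of $\sigma^1$, as symmetry allows. We have $f\psi(R_{n,N+1})=I(B_{n,N+1})$, while $f\psi(R_{n,l})=f$
for each of the $N-1$ indices $l\leq N$ other than $n$. Hence
\begin{equation}
u_{N+1}=\frac{N-1+p}{N}\,u_N.
\label{rec}
\end{equation}
Thus, passing from $N$ to $N+1$ multiplies $(N-1)u_N$ by $1+p/(N-1)$, so that
$$
(N-1)u_N=(n-1)u_n\prod_{k=n-1}^{N-2}\Bigl(1+\frac{p}{k}\Bigr)\to\infty \ \mbox{ as } N\to\infty,
$$
because the harmonic series diverges. We can therefore choose $N$ such that
\begin{equation}
\e\Bigl\la\, \sum_{j=n}^N I(B_{j,N})\Bigr\ra=(N-n+1)u_N\geq m.
\label{count}
\end{equation}
Then, with positive probability, at least $m$ of the events $B_{j,N}$ occur. Since $\{n,\ldots,N\}$ has
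finitely many subsets, one of them, $J'$, has $m$ elements and satisfies $\p(\bigcap_{j\in J'}B_{j,N})>0$.
On this intersection $A_j$ occurs for all $j\in J'$ and $R_{j,j'}<q$ for all $j\neq j'$ in $J'$.
A permutation of the indices that fixes $1,\ldots,n-1$ and maps $J'$ onto $J$ gives (\ref{copies}).
\qed

\medskip
\noindent
For comparison with \cite{PUltra}, let $\gamma=1-p$. The duplication argument there ends by playing a density
of size $e^{t\gamma}$ against a weight of size $e^{-t}$. In (\ref{count}), a probability of order $N^{-\gamma}$
is played against about $N$ choices of the index. Both arguments come down to the inequality $\gamma<1$.

\section{Proof of Theorem \ref{ThUltra}.}\label{Sec3}

Suppose that (\ref{ultra}) fails. By the symmetry between $\sigma^1$ and $\sigma^2$, the event
$\{R_{1,2}<R_{1,3}\leq R_{2,3}\}$ has positive probability, and so does
$\{R_{1,2}+\delta\leq R_{1,3}\leq R_{2,3}\}$ for some $\delta>0$. Let $\eps=\delta^2/4$. Covering $[-1,1]$
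by finitely many intervals of the form $[q-\eps,q)$, we find $q$ such that
\begin{equation}
\p\bigl(R_{1,2}+\delta\leq R_{1,3}\leq R_{2,3},\ \ q-\eps\leq R_{2,3}<q\bigr)>0.
\label{triangle}
\end{equation}
Given $k,m\geq 1$, name the first $1+k+m$ replicas $z,x^1,\ldots,x^k,y^1,\ldots,y^m$, and let $P(k,m)$ be
the probability that
\begin{enumerate}
\item[(a)] the overlap of any two of these replicas with different indices is less than $q$,
\item[(b)] $x^i\cdot y^j\geq q-\eps$ and $z\cdot(y^j-x^i)\geq\delta$ for all $i\leq k$ and $j\leq m$.
\end{enumerate}
By symmetry, $P(k,m)$ does not depend on the order in which the names are assigned.

Taking $(z,x^1,y^1)=(\sigma^1,\sigma^2,\sigma^3)$ in (\ref{triangle}) shows that $P(1,1)>0$. Fix $m\geq 1$
and apply Theorem \ref{ThCopy} with $n=3$ to $(z,x^1,y^1)$, where the set $A$ is defined by the
inequalities (a) and (b), so that (\ref{below}) follows from (a). With positive probability we obtain
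$y^1,\ldots,y^m$ that have mutual overlaps below $q$, and each of which satisfies (a) and (b) together with
$z$ and $x^1$. In other words, $P(1,m)>0$. Now apply Theorem \ref{ThCopy} in the same way with $n=m+2$ to
$(z,y^1,\ldots,y^m,x^1)$. With positive probability we obtain $x^1,\ldots,x^m$ that have mutual overlaps
below $q$, and each of which satisfies (a) and (b) together with $z,y^1,\ldots,y^m$. In other words, $P(m,m)>0$.

In particular, the unit ball of $H$ contains vectors $z,x^1,\ldots,x^m,y^1,\ldots,y^m$ with the properties (a) and (b).
Put $\bar{x}=m^{-1}\sum_{i\leq m}x^i$ and $\bar{y}=m^{-1}\sum_{j\leq m}y^j$. By (a),
$$
\max\bigl(\|\bar{x}\|^2,\|\bar{y}\|^2\bigr)\leq \frac{m+m(m-1)q}{m^2}=q+\frac{1-q}{m},
$$
and averaging (b) over $i$ and $j$ gives $\bar{x}\cdot\bar{y}\geq q-\eps$ and $z\cdot(\bar{y}-\bar{x})\geq\delta$.
Since $\|z\|\leq 1$, the Cauchy-Schwarz inequality yields
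$$
\delta^2\leq\|\bar{y}-\bar{x}\|^2
\leq 2\Bigl(q+\frac{1-q}{m}\Bigr)-2(q-\eps)
=\frac{\delta^2}{2}+\frac{2(1-q)}{m}.
$$
The numbers $\delta$ and $q$ do not depend on $m$, so this is false for large $m$, and (\ref{ultra}) follows.
\qed

\medskip
\noindent\textbf{Remark.}
Apart from (\ref{GG}), we used only that the law of the overlap array is invariant under permutations of the
indices and that each $R^n$ is the Gram matrix of vectors of length at most one. The proof therefore applies directly
to any weakly exchangeable, symmetric, non-negative definite array with $R_{l,l}\leq 1$ that satisfies the
Ghirlanda-Guerra identities, without first constructing $G$ by the Dovbysh-Sudakov representation \cite{DS}.

\end{document}
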